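\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Node motion and the selection rules for ultrasound attenuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The accepted selection rule for transverse ultrasound calls a gap node inactive when strain leaves its band energy unchanged. We derive the rule that holds when the gap also responds to strain and impurity vertex corrections are kept: a node is inactive only if strain does not move it. Symmetry never pins a line node, and we list all cases in which it pins a linear point node. At zero temperature we prove an averaged form of the rule for arbitrary arrangements of dilute impurities. For d-wave cuprates we find that the $T^2$ attenuation ratio saturates, and that the accepted residual attenuation must be corrected even for a rigid gap.
\end{abstract}
\maketitle

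Power laws in thermodynamic quantities can reveal that a superconducting gap has nodes, but they say little about where the nodes lie. Transverse ultrasound carries this directional information. Moreno and Coleman~\cite{MC} divided nodes into those which are active for a given wave and those which are inactive, and found the attenuation from the latter to be smaller by a factor $T^2$. They proposed this factor as a test of d-wave pairing in the cuprates.

Walker, Smith and Samokhin~\cite{WSS} extended the rule to general band structures: a node is inactive when a symmetry that fixes it reverses the strain. They also linked active nodes to a universal residual attenuation, and inactive nodes to a nonuniversal one~\cite{WSS,GYS,Lee}. This is the form in which the rule is used today~\cite{SKM}. It rests on two approximations. The gap is held rigid while the lattice deforms, and impurities enter only through a self-energy.

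In this paper we remove both approximations. It is known that strain can displace gap nodes~\cite{pseudo} and that longitudinal sound modulates the gap~\cite{SF}. Indeed, the stress tensor of Ref.~\cite{MC} contains a gap term, which was dropped there on taking the gap small compared with the Fermi energy. Here we determine by symmetry when such terms survive, and prove that they then fix the low temperature exponent for the full collision integral. For linear nodes, every suppression exponent enforced by symmetry in the earlier theory is lowered by two. We then treat zero temperature without approximating the disorder, and finally apply the results to the cuprates.

A transverse wave with direction $\hat q$ and polarization $\hat u$ produces a strain $\epsilon e_{ij}$, where $e_{ij}=(\hat q_i\hat u_j+\hat q_j\hat u_i)/2$. In the hydrodynamic limit its attenuation is proportional to $q^2\eta$, where $\eta$ is the viscosity for this shear. We consider a centrosymmetric crystal with spin-degenerate quasiparticles of energy $E_k=(\xi_k^2+|\Delta_k|^2)^{1/2}$. Momenta are measured in the frame of the deformed lattice, and $\xi$ and $\Delta$ are smooth in $k$ and $\epsilon$. A quasiparticle couples to the wave through
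\begin{equation}
D_k=\frac{\partial E_k}{\partial\epsilon}
=\frac{\xi_kF_k+{\rm Re}\,\Delta_k^*G_k}{E_k},
\label{D}
\end{equation}
where $F=\partial_\epsilon\xi$ and $G=\partial_\epsilon\Delta$ are the self-consistent static responses~\cite{static}. The rigid-gap theory sets $G=0$. We take shears with no fully symmetric component under the point group of the spectrum. The average $\langle D\rangle$ over each energy shell then vanishes.

We begin with temperatures above the impurity band, where a kinetic equation applies. Write the elastic scattering rate from $k'$ to $k$ as $w_{kk'}\delta(E_k-E_{k'})/N\tau$. Here $N(E)$ is the density of states, and $\tau(E)$ is chosen so that $0\le w\le1$. We do not assume that $w$ is symmetric, only the unitarity relation $\langle w_{kk'}\rangle_{k'}=\langle w_{k'k}\rangle_{k'}$. Let $f$ be the Fermi function and $-f'\phi_k\dot\epsilon$ the departure from instantaneous equilibrium. Then
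\begin{gather}
\tau D_k=\langle w_{kk'}(\phi_k-\phi_{k'})\rangle_{k'},\label{kin}\\
\eta=\int_0^\infty dE\,(-f')\,N\,\langle D\phi\rangle .\label{eta}
\end{gather}

We assume that collisions mix the shell. By this we mean that for some $w_0>0$, independent of $E$ at low energy, each $k$ has $w_{kk'}\ge w_0$ for at least three quarters of the states $k'$. This allows for zeros of the coherence factors. It holds, for example, whenever the impurity T-matrix between nodal points, divided by an overall scale, tends to an invertible particle-hole matrix. A scattered spinor is then orthogonal to the final state in at most one direction on each nodal cone.

Under this assumption,
\begin{equation}
\tfrac12\,\tau\langle D^2\rangle\le\langle D\phi\rangle
\le\frac{8}{w_0}\,\tau\langle D^2\rangle .
\label{bounds}
\end{equation}
The proof uses the quadratic form familiar from variational transport theory~\cite{KA}. Put $P_k=\langle w_{kk'}(\phi_k-\phi_{k'})^2\rangle_{k'}$. Multiplying Eq.~(\ref{kin}) by $\phi_k$ and using unitarity gives $\langle P\rangle=2\tau\langle D\phi\rangle$. The Schwarz inequality applied to Eq.~(\ref{kin}) gives $\tau^2D_k^2\le P_k$, and hence the lower bound.

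For the upper bound, note that any two states $k,k''$ are both coupled with strength at least $w_0$ to a common half of the shell. Integrating $(\phi_k-\phi_{k''})^2\le2(\phi_k-\phi_{k'})^2+2(\phi_{k''}-\phi_{k'})^2$ over those $k'$ gives
\[
\tfrac12(\phi_k-\phi_{k''})^2\le\frac{2}{w_0}(P_k+P_{k''}).
\]
Averaging over $k$ and $k''$ yields ${\rm Var}\,\phi\le4\langle P\rangle/w_0$. This ensures that Eq.~(\ref{kin}) is solvable. Together with $\langle D\phi\rangle^2\le\langle D^2\rangle{\rm Var}\,\phi$, it proves Eq.~(\ref{bounds}).

Suppose, as usual, that $N\tau$ varies at low energy as an integrable power of $E$, possibly with logarithms. If $\langle D^2\rangle\propto E^m$, it follows that
\begin{equation}
\eta\asymp T^m{\cal A}(T),\qquad
{\cal A}=\int_0^\infty dE\,(-f')N\tau .
\label{m}
\end{equation}
The sign $\asymp$ means that the ratio of the two sides stays between positive constants as $T\to0$. The factor ${\cal A}$ is common to all waves, so vertex corrections cannot alter the exponent of an attenuation ratio.

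We next relate $m$ to the motion of the nodes. Consider linear nodes, which may be isolated points or smooth lines without crossings. If $p$ is the momentum measured perpendicular to the node, then $E^2=p\cdot Mp+O(p^3)$ with $M$ positive definite. Since $E^2\ge0$ for either sign of $\epsilon$, its strain derivative vanishes on the node. We may therefore write
\begin{equation}
\partial_\epsilon E^2=-2a\cdot Mp+Q(p)+O(p^3),
\label{expand}
\end{equation}
with $Q$ a quadratic form. The minimum of $E^2$ moves to $p=\epsilon a$, so $a$ is the displacement of the node per unit strain.

On a low shell, $\hat n=M^{1/2}p/E$ is uniformly distributed over the unit sphere in the $d_\perp$ perpendicular dimensions. Thus
\begin{equation}
\langle D^2\rangle=\frac{1}{d_\perp}\,\overline{a\cdot Ma}+O(E),
\label{moving}
\end{equation}
where the bar averages over the nodes with their weight in the density of states. Lines dominate this average if lines and points coexist. If $a=0$ on every node, then instead
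\begin{equation}
\langle D^2\rangle=\frac{E^2}{4}\,
\overline{\langle Q(M^{-1/2}\hat n)^2\rangle_{\hat n}}+O(E^3).
\label{pinned}
\end{equation}
Hence \emph{a node that moves has $m=0$, and a pinned node has $m=2$ unless $Q$ also vanishes}. For a real singlet gap, $a\cdot Ma=F^2+G^2$ at the node. The earlier criterion $F=0$ forbids motion away from the unstrained Fermi surface, but allows the node to slide along it.

When does symmetry pin a node? Let its little group be the set of symmetries of the spectrum that leave it fixed. The map $e\mapsto a$ is linear and commutes with this group, so it has the form of a piezoelectric tensor. The group fixes the Fermi velocity, which we assume is nonzero and take along $\hat z$. It is therefore $C_1$, $C_s$, $C_n$ or $C_{nv}$, with $n=2,3,4,6$.

For a point node in three dimensions, the map $a=e\hat z$ is allowed by all these groups. Pinning thus requires $e\hat z=0$, that is, $\hat z\parallel\hat q\times\hat u$. Such a \emph{basal} shear has components $e_{xx}-e_{yy}\pm2ie_{xy}$, with angular momentum $\pm2$ about $\hat z$. The components of $a$ have angular momentum $0,\pm1$. Comparing these modulo $n$, we find the following.

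(i) For $n=4,6$ there is no match, and every basal shear leaves the node fixed.

(ii) For $n=3$ we have $2\equiv-1$, and every basal shear can move the node sideways, with or without mirrors.

(iii) For $n=2$ a basal shear can move the node along $\hat z$. The one exception is $e_{xy}$ in $C_{2v}$, which is odd under both mirrors, unlike any component of $a$.

(iv) For $C_1$ and $C_s$ the vector $a$ contains every irreducible representation, so every shear can move the node.

At a generic point of a line node, the little group fixes the tangent as well as the Fermi velocity, so it is $C_1$ or $C_s$. For $C_s$, the plane perpendicular to the line contains one even and one odd direction, and case (iv) applies. The same is true of a point node in a two-dimensional layer under in-plane shear.

We must still check that the gap equation imposes no further constraint. Let $a_0(e)$ be any displacement allowed by symmetry. With $p$ now the full momentum measured from a nodal point, the fields $X=a_0$ and $X=ep$ are the curls of $a_0\times p/2$ and $(ep)\times p/3$. Cut off these potentials smoothly in $|p|$, and copy them to the symmetry-related points. The resulting fields $X(k)$ are divergence free and respect the symmetry. (In two dimensions one cuts off a stream function.)

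Now shift the momenta in both the band energy and the interaction by $-\epsilon X$. This is an allowed addition to the strain coupling. It preserves phase-space volume, so it carries solutions of the gap equation into solutions. The first field adds $a_0$ to $a$. The second adds $-p\cdot(eM+Me)p$ to $Q$ at a point node, and this is nonzero because $M$ is positive definite. Since $a$ and $Q$ depend linearly on the microscopic strain couplings, an allowed $a$, or the $Q$ of a pinned point, can vanish only on a proper subspace of these couplings.

We have thus established the selection rule. \emph{Barring such accidents, a linear node has $m=0$ unless it is a point node in three dimensions with Fermi velocity along $\hat q\times\hat u$, and either its little group is $C_4$, $C_{4v}$, $C_6$ or $C_{6v}$, or it is $C_{2v}$ with $\hat q$ and $\hat u$ normal to the mirrors. In these cases $m=2$.}

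Table~\ref{tab} compares this with the rigid-gap rule. There $D=\xi F/E$, so $m$ is twice the order to which symmetry makes $F$ vanish.

\begin{table}[t]
\caption{The exponent $m$ in Eq.~(\ref{m}) for generic couplings. Axial shears are $e_{xz},e_{yz}$, and ``odd'' refers to the mirror.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllcc}
Node & Symmetry & Shear & Rigid gap & Full\\
\hline
line & $C_s$ & odd & 2 & 0\\
linear point & $C_s$ & odd & 2 & 0\\
 & $n\ge2$ & axial & 2 & 0\\
 & $n=3$ & basal & 2 & 0\\
 & $C_{2v}$ & $e_{xy}$ & 4 & 2\\
 & $n=4,6$ & basal & 4 & 2\\
quadratic point & $n=4,6$ & axial & 1 & 1\\
 & & basal & 2 & 0\\
cubic point & $n=6$ & axial & 2/3 & 2/3\\
 & & basal & 4/3 & 2/3
\end{tabular}
\end{ruledtabular}
\end{table}

The table also covers chiral gaps that vanish as $(p_x+ip_y)^j$ on an $n$-fold axis. Here the shell has $|\xi|\lesssim E$ and $|p_\perp|\lesssim E^{1/j}$. Rescaling Eq.~(\ref{D}) gives $m=2\nu/j$, where $\nu$ is the lowest degree in $p_\perp$ allowed in $F$ or $G$. For a shear of angular momentum $\pm\ell$, $F$ carries $\pm\ell$ and $G$ carries $j\pm\ell$, modulo $n$. Therefore
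\begin{equation}
m=\frac2j\min\bigl(\|\ell\|,\|j+\ell\|,\|j-\ell\|\bigr),
\end{equation}
where $\|\cdot\|$ is the distance to the nearest multiple of $n$. For $j=2$ a basal shear splits the node~\cite{dweyl}, and this reverses the predicted order of the two polarizations.

We now turn to zero temperature, where the kinetic equation fails. Take a singlet state with time-reversal symmetry on ${\cal N}$ sites, with $\hbar$ and the cell volume set to one. For any configuration of nonmagnetic impurities, the Hamiltonian and stress are
\[
H=h\hat\tau_3+\Delta\hat\tau_1,\qquad
\Lambda=F\hat\tau_3+G\hat\tau_1,
\]
where $h,\Delta,F,G$ are real symmetric matrices. We give the levels a small Lorentzian width $\gamma_0$ and take $T\ll\gamma_0$. The Kubo formula is then $\eta=(\pi/{\cal N}){\rm Tr}[\Lambda\delta(H)\Lambda\delta(H)]$, with $\delta(H)=(\gamma_0/\pi)(H^2+\gamma_0^2)^{-1}$.

A rotation in particle-hole space makes $H$ and $\Lambda$ off-diagonal, with upper blocks $A=h+i\Delta$ and $B=F+iG$. In this basis
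\begin{equation}
\eta=\frac{2\gamma_0^2}{\pi{\cal N}}
{\rm Tr}\bigl[Y B^\dagger(AA^\dagger+\gamma_0^2)^{-1}B\bigr],
\label{kubo}
\end{equation}
where $Y=(A^\dagger A+\gamma_0^2)^{-1}$. Now replace $A$ by $A+\zeta B$, with $\zeta=\epsilon+i\lambda$ a complex strain. The real part is a static shear. The imaginary part adds $\lambda F$ to the gap and $-\lambda G$ to $h$. Define ${\cal L}={\cal N}^{-1}\ln\det(A^\dagger A+\gamma_0^2)$. Then
\begin{align*}
{\cal N}\partial_\zeta{\cal L}&={\rm Tr}[YA^\dagger B],\\
{\cal N}\partial_{\bar\zeta}\partial_\zeta{\cal L}
&={\rm Tr}[YB^\dagger(1-AYA^\dagger)B].
\end{align*}
Since $1-AYA^\dagger=\gamma_0^2(AA^\dagger+\gamma_0^2)^{-1}$, we obtain for every sample
\begin{equation}
\eta=\frac2\pi\,\partial_{\bar\zeta}\partial_\zeta{\cal L}
=\frac1{2\pi}(\partial_\epsilon^2+\partial_\lambda^2){\cal L}.
\label{lap}
\end{equation}
The algebra is that of the Hermitization method for random matrices~\cite{girko}. It is useful here because ${\cal L}$ is insensitive to dilute impurities, however strong they are.

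Suppose that the impurities alter only the rows and columns of $A$ and $B$ belonging to a fraction $n_i$ of the sites. Vacancies are included by cutting bonds. Let $W$ bound the norm of $A+\zeta B$ for $|\zeta|\le\rho$, in both the clean and the impure crystal. The two matrices agree on a subspace of codimension at most $2n_i{\cal N}$. By the minimax principle, their numbers of singular values below any threshold differ by at most $2n_i{\cal N}$. Integrating over the threshold gives
\[
|{\cal L}-{\cal L}_{\rm clean}|\le2n_i\ln(1+W^2/\gamma_0^2).
\]

Let $[\eta]$ be the average of $\eta$ over this disc with weight $\chi=(3/\pi\rho^2)(1-|\zeta|^2/\rho^2)^2$. We move the derivatives in Eq.~(\ref{lap}) onto $\chi$ and use $\int d^2\zeta\,|\partial_{\bar\zeta}\partial_\zeta\chi|=3/\rho^2$. The result is
\begin{equation}
\bigl|[\eta]-[\eta_{\rm clean}]\bigr|
\le\frac{12n_i}{\pi\rho^2}\ln\Bigl(1+\frac{W^2}{\gamma_0^2}\Bigr).
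\label{exact}
\end{equation}

In the infinite clean crystal, Eq.~(\ref{kubo}) is the zone average of $(2/\pi)\gamma_0^2|B_k|^2/(|A_k|^2+\gamma_0^2)^2$. Near linear nodes we may use $\xi$ and $\Delta$ as coordinates. At $\zeta=0$ this gives $\eta_u+O(\gamma_0^2|\ln\gamma_0|)$, where
\begin{equation}
\eta_u=2\int\frac{d^dk}{(2\pi)^d}\,(F_k^2+G_k^2)\,
\delta(\xi_k)\delta(\Delta_k).
\label{univ}
\end{equation}
Averaging over a small disc changes $\eta_u$ by $O(\rho^2)$. If the nodes are pinned, they stay in place throughout the disc, and the limit is zero for every $\zeta$.

Now put $\gamma_0\propto n_i^{\,b}$, with any $b\ge1/2$. This can be far below the impurity bandwidth of resonant scatterers, so Eq.~(\ref{exact}) is not a perturbative statement. \emph{For every arrangement of impurities, $[\eta]$ is within $O(n_i|\ln n_i|)$ of a disorder-independent value. That value is positive if the nodes move and zero if they are pinned.} The bound concerns the average over a fixed small disc; we do not claim it at a single value of $\zeta$.

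As an illustration, we take the cuprate model of Ref.~\cite{MC}, with a circular Fermi surface, $\Delta=\Delta_0\cos2\theta$ and pointlike impurities. A wave along a crystal axis has viscosity $\eta_2$, with $F=F_2\sin2\theta$. Its gap response vanishes at the nodes, and we omit it. A wave along the diagonal has viscosity $\eta_1$, with $F=F_1\cos2\theta$. This wave also induces an s-wave component, which we take to be a constant $G=G_1$.

In the kinetic regime, put $(\xi,\Delta)=E(\cos\beta,\sin\beta)$ at each node. The coherence factors give
\[
w=\tfrac12(1+\cos\beta\cos\beta'+s\sin\beta\sin\beta'),
\]
with $s=1$ for unitary and $s=-1$ for Born scattering. The couplings are
\begin{align*}
D_1&=G_1\sin\beta+(F_1E/2\Delta_0)\sin2\beta,\\
D_2&=\pm F_2\cos\beta,
\end{align*}
where the sign alternates between nodes. Equation~(\ref{kin}) is solved by $\phi=2\tau D$, except that the $\sin\beta$ term is divided by $1-s/2$. Keeping each term to leading order in $T/\Delta_0$, we find
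\begin{equation}
\frac{\eta_1}{\eta_2}=\frac{2}{2-s}\,\frac{G_1^2}{F_2^2}
+C\,\frac{F_1^2}{F_2^2}\frac{T^2}{\Delta_0^2}.
\label{ratio}
\end{equation}
Here $4CT^2$ is the mean of $E^2$ with weight $-f'N\tau$. For Born scattering $N\tau$ is constant and $C=\pi^2/12$. For unitary scattering $N\tau\propto E^2\ln^2(\Delta_0/E)$~\cite{tmatrix}, and $C\to7\pi^2/20$.

The $T^2$ law thus holds only above $T^*\sim\Delta_0|G_1/F_1|$. As a rough estimate, $G_1\sim\Delta_0$ and $F_1\sim E_F$ give $T^*\sim\Delta_0^2/E_F$, a scale that also appears in collisionless attenuation~\cite{VNC}. A rigid extended-s gap with nodes a small angle $\vartheta$ off the diagonal gives a ratio of order $(2\vartheta F_1/F_2)^2$. Saturation therefore cannot distinguish it from d-wave pairing when $\vartheta\lesssim|G_1/2F_1|$.

At $T=0$, Eq.~(\ref{lap}) lets us sum the impurity ladder in closed form, since differentiating the self-energy generates the ladder. The self-consistent T-matrix equations~\cite{tmatrix} at zero frequency, with $\gamma_0\to0$, are
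\begin{equation}
\gamma=\frac{\Gamma\langle\gamma/R\rangle}{\cal D},\qquad
\tilde\Delta=\Delta+\frac{\Gamma\langle\tilde\Delta/R\rangle}{\cal D}.
\label{sc}
\end{equation}
Brackets now denote Fermi-surface averages, $R^2=\gamma^2+\tilde\Delta^2$, and ${\cal D}=c^2+\langle\gamma/R\rangle^2+\langle\tilde\Delta/R\rangle^2$. Further, $c$ is the cotangent of the phase shift and $\Gamma=n_i/\pi N_0$, with $N_0$ the normal density of states per spin.

For a wide band with constant $N_0$, shifts of $\xi$ drop out. Then
\begin{gather*}
d{\cal L}=2\pi N_0\bigl\langle(G\,d\epsilon+F\,d\lambda)\,\tilde\Delta/R\bigr\rangle,\\
d(\tilde\Delta/R)=(\gamma^2d\tilde\Delta-\gamma\tilde\Delta\,d\gamma)/R^3 .
\end{gather*}
At $\zeta=0$ define $I=\langle\gamma^2/R^3\rangle$, $J=\langle\Delta^2/R^3\rangle$ and $K=I+J$, so that $\Gamma/{\cal D}=1/K$. We extend $s$ to all phase shifts by $s=(\gamma^2K^2-c^2)/(\gamma^2K^2+c^2)$.

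Three variations are needed. Adding $\lambda F_2\sin2\theta$ to the gap changes neither self-energy to first order, by symmetry. Adding $\epsilon G_1$ leaves $\gamma$ unchanged and gives $d\tilde\Delta=G_1d\epsilon+(I/K)d\tilde\Delta$. Adding $\lambda F_1\cos2\theta$ rescales $\Delta_0$, and Eq.~(\ref{sc}) gives
\[
d\ln\gamma=-s\,(J/K)\,(d\ln\gamma-d\ln\Delta_0).
\]
Inserting these in Eq.~(\ref{lap}) yields $\eta_2=N_0F_2^2(I-\gamma^2J/\Delta_0^2)$ and
\begin{equation}
\frac{\eta_1}{N_0}=G_1^2\,\frac{IK}{J}
+\frac{F_1^2\gamma^2J}{\Delta_0^2}\,\frac{K}{K+sJ}.
\label{ladder}
\end{equation}
For $\gamma\ll\Delta_0$ we have $I\simeq2/\pi\Delta_0$ and $K\simeq IL$, where $L=\ln(4\Delta_0/\gamma)$. Hence
\begin{equation}
\frac{\eta_1}{\eta_2}\simeq\frac{G_1^2}{F_2^2}\frac{L}{L-1}
+\frac{F_1^2\gamma^2}{F_2^2\Delta_0^2}\,\frac{L(L-1)}{L+s(L-1)}.
\end{equation}

The first term of Eq.~(\ref{ladder}) tends to the universal value (\ref{univ}). The second is the usual nonuniversal term multiplied by $K/(K+sJ)$. This factor tends to $1/2$ for unitary scattering and equals $L$ for Born scattering. It is present even for a rigid gap and is not small in $\Delta_0/E_F$. In the unitary limit the second term contributes $n_iF_1^2/2\pi\Delta_0^2$ to $\eta_1$, which matches the order of the bound (\ref{exact}) up to the logarithm.

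The same factor applies to the zero-frequency $B_{1g}$ Raman slope, which Wu and Carbotte computed without the ladder~\cite{WC}. Devereaux and Kampf~\cite{DK} had noted that the ladder survives in this channel, and found it unimportant for the overall spectrum.

The selection rule also bears on other materials. In the $E_{1g}$ and $E_{2u}$ models of UPt$_3$, the equatorial line node carries a finite fraction of the low-energy states. The basal and axial shear viscosities must then generically share one power law below $T^*$. In UTe$_2$, where the nodal structure is debated~\cite{ute2}, linear point nodes on a crystal axis would have little group $C_{2v}$. Exactly one of the three shears $e_{ab},e_{ac},e_{bc}$ would be suppressed by $T^2$, namely the one perpendicular to that axis. The other two would be fully active, whereas the rigid-gap rule makes all three inactive.

We have shown that low temperature shear attenuation measures the displacement of gap nodes by strain. Within mean-field theory with elastic scattering, this reduces the selection rule to the piezoelectric tensor of the little group, and the earlier $T^2$ law for line nodes becomes an intermediate regime. For linear nodes and generic couplings, a power-law anisotropy that persists to the lowest temperatures of the kinetic regime identifies point nodes and fixes their axis.

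\begin{thebibliography}{99}
\bibitem{static} For a mean-field response $(\chi_0^{-1}-V)^{-1}$, the frequency derivative is $(1-\chi_0V)^{-1}(\partial_\omega\chi_0)(1-V\chi_0)^{-1}$. The viscosity is this derivative at $\omega=0$, so only statically screened vertices enter.
\end{thebibliography}

\end{document}
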